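\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\Mc}{\mathcal M_c}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}

\title{A Necessary and Sufficient Condition for Statistical Inference\\ on a Noisy Incomplete Binary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference for linear forms of a partially observed $N\times J$ binary matrix under the Rasch model with a deterministic missing pattern. Suppose that row $i$ has $J_i$ observed entries, that a form puts weight $w_i$ on the $i$th row parameter, and that its Cram\'er--Rao bound is $\sigma^2$. We assume only that the effective resistance between any two columns is $o\{1/\log(N+J)\}$. We prove that the form has a uniformly asymptotically normal estimator at scale $\sigma$, on every bounded parameter set, if and only if $\sum_i|w_i|e^{-\epsilon J_i}=o(\sigma)$ for every $\epsilon>0$. A single estimator of the matrix serves all such forms, and its variance is locally minimax. In particular, every contrast of the column parameters can be estimated efficiently with as few as two entries per row. If the Cram\'er--Rao bounds of all matrix entries are $o\{1/\log(N+J)\}$, the bound is attained for every linear form, even with unbounded parameters.
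\end{abstract}

\section{Introduction}

Binary matrix completion aims to recover the success probabilities of a matrix of Bernoulli variables from some of its entries (Davenport et al., 2014). The basic model in which uncertainty has been quantified is that of Rasch (1960), where the log-odds of an entry is a row effect minus a column effect. In applications such as the linking of educational tests, the missing pattern is fixed by design, and rows far outnumber columns.

Haberman (1977) proved asymptotic normality of the joint maximum likelihood estimator for complete data. Chen, Li, Ouyang and Xu (2023) treated linear forms under deterministic missing patterns. Write $J_*$ and $N_*$ for the smallest numbers of observed entries in a row and in a column. Their normality theorem assumes bounded parameters, balanced rows and columns, and $J_*\gg N_*^{1/2}\log N$. They ask how far this last requirement can be relaxed, and they raise the question of efficiency when $J$ is fixed.

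Later work answers parts of these questions. Under independent sampling of entries with probability $p$, Peng et al. (2025) obtain normality of finitely many parameters when $N\asymp J$ and $Np\ge C\log N$. Under the same sampling, Yang and Ma (2024) allow $Jp\ge2$ and $Np\ge C\log^3N$. They treat column parameters only, through a random pairing that can lose a constant fraction of the information; see Yang and Ma (2026) for further entrywise bounds. For deterministic designs, Han, Luo and Xu (2026) study the Bradley--Terry model, of which the Rasch model is the bipartite case. They prove normality of the difference of two parameters when $\lambda^2r\gg\log^4(N+J)$, where $\lambda$ is the spectral gap of the design and $r$ is the resistance of the pair. For two columns of a complete matrix with $N\ge J$, this still requires $J\gg N^{1/2}\log^2N$.

In this paper we determine exactly which linear forms admit normal inference, under one condition on the linkage of the columns. No relation between $J_*$ and $N_*$, no balance, and no spectral gap is assumed. We give an estimator that works for all such forms, a consistent standard error, and a matching lower bound on the variance that remains valid when rows have bounded length. The estimator is not the joint maximum likelihood estimator. It is built from ratios of numbers of binary tables with given margins, and it is analyzed by repeatedly routing electrical flows through entries that have not yet been used.

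Section~\ref{sec:model} presents the model and the estimator, Section~\ref{sec:inf} states the results, and Section~\ref{sec:disc} discusses their limits. The proofs are in the appendices.

We put $n=N+J$ and $K=\lceil\log n\rceil$. Limits are taken as $n\to\infty$, and all objects may depend on $n$. The notation $a_n\lesssim b_n$ means $a_n=O(b_n)$, and $a_n\asymp b_n$ means that this holds in both directions. We write $A^+$ for the Moore--Penrose inverse, $\preceq$ for the positive semidefinite order, and $e_x$ for a standard basis vector.

\section{Model and Estimation}\label{sec:model}

Let $z_{ij}\in\{0,1\}$ be nonrandom, with $z_{ij}=1$ when $Y_{ij}$ is observed. The observed entries are independent, and
\[
P(Y_{ij}=1)=p_{ij}=1-q_{ij}=\frac{e^{m_{ij}}}{1+e^{m_{ij}}},\qquad m_{ij}=\theta_i-\beta_j .
\]
We write $M=(m_{ij})$, and $\Mc$ for the set of such matrices with $\max_{i,j}|m_{ij}|\le c$. Let $J_i=\sum_jz_{ij}$, $N_j=\sum_iz_{ij}$ and $N^*=\max_jN_j$. Rows and columns are the $n$ nodes of a bipartite graph whose edges are the observed entries. Throughout, $J\ge2$ and this graph is connected.

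Let $\eta_x$ be the parameter of node $x$, that is, $\theta_i$ for a row and $\beta_j$ for a column. Let $o$ denote the first column, and fix the location by $\eta_o=0$. This choice does not affect $M$. Define $S\in\mathbb Z^n$ by letting $S_i$ be the number of observed ones in row $i$ and $S_j$ the number of observed zeros in column $j$. If $H(s)$ is the number of ways to fill the observed entries so that $S=s$, then
\begin{equation}\label{eq:law}
P(S=s)=H(s)\,e^{\eta^Ts}\prod_{z_{ij}=1}(e^{\theta_i}+e^{\beta_j})^{-1}.
\end{equation}
Hence the statistic
\[
r_{x,l}=H\{S-l(e_x-e_o)\}/H(S)
\]
is unbiased for $e^{l\eta_x}$ apart from a boundary effect. This is the classical estimator for power series distributions (Roy and Mitra, 1957). We substitute these ratios into a Taylor polynomial of the logarithm, centered at a pilot value.

\begin{algo}\label{alg}
The inputs are a bound $c\in(0,\infty]$ and integer orders $0\le k_i\le K$ for the rows. Every column has order $K$. Put $\bar\eta_x=\hat\eta_x=0$ if $x=o$ or $k_x=0$. For each other node, with $k=k_x$, do the following.
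\begin{enumerate}
\item Factor $\Pi_x(y)=\sum_{l=0}^k\binom kl(-y)^lr_{x,l}$ as $\prod_{l=1}^k(1-\lambda_ly)$, with $\lambda_l\in\mathbb C$.
\item Let the pilot $\bar\eta_x$ be the logarithm of the $\lceil k/2\rceil$th smallest $|\lambda_l|$, or zero if that modulus is zero. If $x$ is a row, project the pilot onto $[-c,c]$.
\item Put $\hat\eta_x=F_x(\bar\eta_x)$, where
\[
F_x(t)=t+\sum_{l=1}^k\frac{(-1)^{l-1}}l\binom kl\big(e^{-lt}r_{x,l}-1\big).
\]
\end{enumerate}
The output is $\hat M=(\hat\theta_i-\hat\beta_j)$.
\end{algo}

\section{Statistical Inference}\label{sec:inf}

We consider a linear form that does not vanish identically on the model,
\[
g(M)=\sum_{i,j}w_{ij}m_{ij}=w^T\theta+\tilde w^T\beta,\qquad w_i=\sum_jw_{ij},\quad \tilde w_j=-\sum_iw_{ij}.
\]
Let $v_{ij}=z_{ij}p_{ij}q_{ij}$, $v_i=(v_{ij})_{j\le J}$, $d_i=\sum_jv_{ij}$ and $Y_i=(z_{ij}Y_{ij})_{j\le J}$. Define
\[
L_i=\operatorname{diag}(v_i)-v_iv_i^T/d_i,\qquad I_i=E\cov(Y_i\mid S_i),\qquad L=\sum_iL_i,\qquad I=\sum_iI_i .
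\]
With $a=\tilde w+\sum_iw_iv_i/d_i$, put
\begin{equation}\label{eq:var}
\sigma^2(g)=\sum_i\frac{w_i^2}{d_i}+a^TL^+a,\qquad \tau^2(g)=\sum_i\frac{w_i^2}{d_i}+a^TI^+a .
\end{equation}
Completing the square in each row shows that $\sigma^2(g)$ is the Cram\'er--Rao bound:
\begin{equation}\label{eq:dual}
\sigma(g)=\sup\Big\{w^Tt+\tilde w^T\phi:\ \sum_{i,j}v_{ij}(t_i-\phi_j)^2\le1\Big\}.
\end{equation}
The matrix $I$ is the conditional information of Andersen (1970). The two variances agree asymptotically when all rows are long; Strasser (2012) gives related expansions for complete data.

\begin{proposition}\label{prop}
For every row, $d_i(1+d_i)^{-1}L_i\preceq I_i\preceq L_i$. Consequently,
\[
\sigma^2(g)\le\tau^2(g)\le(1+1/\textstyle\min_id_i)\,\sigma^2(g).
\]
\end{proposition}

Let $\sigma_0(g)$ be the value of $\sigma(g)$ at $M=0$, and let $\rho_0=\max_{j,j'}\sigma_0^2(\beta_j-\beta_{j'})$. Neither involves unknown parameters, and $\rho_0/4$ is the largest effective resistance between two columns when each observed entry is a unit resistor. By \eqref{eq:dual} and Proposition~\ref{prop}, $\sigma(g)\asymp\tau(g)\asymp\sigma_0(g)$ on $\Mc$ for fixed $c$.

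\begin{condition}\label{c1}
$\rho_0\log n\to0$.
\end{condition}

\begin{condition}\label{c2}
For every $\epsilon>0$, $\sum_{i}|w_i|e^{-\epsilon J_i}=o\{\sigma_0(g)\}$.
\end{condition}

Condition~\ref{c1} concerns the design, and it allows rows of any length. Condition~\ref{c2} limits the weight that the form puts on short rows.

\begin{example}
For complete data, $\rho_0=8/N$ for every $J\ge2$. Next, consider a chain of $T$ test forms, each with $2J_0$ items and $N_0$ examinees, in which adjacent forms share $J_0$ items. Spreading a unit flow evenly gives $\rho_0\lesssim1/N_0+T/(N_0J_0)$. Finally, sample entries independently with probability $p$, where $N\ge J$ and $Jp\ge2$, and discard empty rows. If $Np\gg\log N$, the matrix Bernstein inequality applied to $\sum_iL_i$ gives $\rho_0\lesssim1/(Np)$ with probability tending to one.
\end{example}

\begin{example}
Condition~\ref{c2} always holds for a contrast of column parameters, since $w=0$. It holds for $m_{ij}$ and $\theta_i-\theta_{i'}$ whenever the lengths of the rows involved diverge, however slowly. The form $\beta_j-N^{-1}\sum_i\theta_i$ is the column parameter in the normalization of Chen et al. (2023). For complete data it has $\sigma_0^2=4/N$, so for $N\ge J$ Condition~\ref{c2} holds exactly when $J/\log N\to\infty$.
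\end{example}

Convergence in distribution is called uniform over a set if it holds along every sequence of matrices in that set. We say that $g$ \emph{admits normal inference} if, for every fixed $c>0$, there are an estimator $\tilde g$ and numbers $s(M)>0$ with $\sup_{\Mc}s(M)\lesssim\sigma_0(g)$ such that $\{\tilde g-g(M)\}/s(M)\to N(0,1)$ uniformly over $\Mc$.

To define a standard error, let $B$ be the largest positive integer such that
\begin{equation}\label{eq:B}
B\le\log\log\{1/(K\rho_0)\},\qquad \sum_{i:J_i\le B}|w_i|\le\sigma_0(g)/B .
\end{equation}
Under Conditions~\ref{c1} and \ref{c2}, $B$ exists for large $n$ and $B\to\infty$. Call row $i$ \emph{short} if $J_i\le B$ and \emph{long} otherwise, and put $g'=g-\sum_{i\text{ short}}w_im_{i1}$. Let $\hat\tau^2(g)$ be given by the formula \eqref{eq:var} for $\sigma^2(g')$, with two substitutions. In long rows, $v_{ij}$ is evaluated at the projection of $\hat m_{ij}$ onto $[-c,c]$. In short rows, $L_i$ is replaced by $\cov(Y_i\mid S_i)$ evaluated at the pilot $\bar\beta$; this covariance does not involve $\theta_i$.

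\begin{theorem}\label{t1}
Under Condition~\ref{c1}, $g$ admits normal inference if and only if Condition~\ref{c2} holds. More precisely:
\begin{itemize}
\item[(a)] On any connected design, a form that admits normal inference satisfies Condition~\ref{c2}.
\item[(b)] For each $c\in(0,\infty)$ there is $\gamma>0$ with the following property. Run Algorithm~\ref{alg} with $k_i=\min(K,\lfloor\gamma J_i\rfloor)$. Under Conditions~\ref{c1} and \ref{c2}, uniformly over $\Mc$,
\[
\frac{g(\hat M)-g(M)}{\tau(g)}\to N(0,1)\ \text{ in distribution},\qquad \frac{\hat\tau(g)}{\tau(g)}\to1\ \text{ in probability}.
\]
\end{itemize}
\end{theorem}

With rows of bounded length, $\tau(g)$ can exceed $\sigma(g)$ by a constant factor. The next theorem shows that this excess is unavoidable.

\begin{theorem}\label{t2}
Assume Conditions~\ref{c1} and \ref{c2}, and fix $c,r>0$. Let $M^*\in\Mc$, and let $\mathcal U$ be the set of Rasch matrices with $\max_{i,j}|m_{ij}-m^*_{ij}|\le r$. If $\{\tilde g-g(M)\}/s(M)\to N(0,1)$ uniformly over $\mathcal U$, then
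\[
\liminf\ \sup_{M\in\mathcal U}s(M)/\tau(g)\ge1,
\]
where $\tau(g)$ is evaluated at $M^*$.
\end{theorem}

When every entry is well determined, no bound on the parameters is needed, and the estimator has no tuning constant.

\begin{theorem}\label{t3}
Consider any sequence of designs and parameters with $\max_{i,j}\sigma^2(m_{ij})\log n\to0$. Run Algorithm~\ref{alg} with $c=\infty$ and all $k_i=K$. Then, for every sequence of linear forms,
\[
\{g(\hat M)-g(M)\}/\sigma(g)\to N(0,1)\ \text{ in distribution}.
\]
The same holds when $\sigma(g)$ is evaluated at the pilot $\bar\eta$.
\end{theorem}

On well-linked designs, Condition~\ref{c1} is itself necessary for treating all forms, and we obtain a criterion in terms of the degrees alone.

\begin{corollary}\label{cor}
Suppose that $\rho_0\lesssim1/N^*$. Then every sequence of linear forms admits normal inference if and only if $\sum_ie^{-\epsilon J_i}+\sum_je^{-\epsilon N_j}\to0$ for every $\epsilon>0$.
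\end{corollary}

\begin{remark}
Some quantitative linkage condition is indispensable, and the normality theorem of Chen et al. (2023) also needs one. Take two complete $m\times m$ blocks joined by one observed entry. This design meets their stated conditions. Yet shifting all parameters of one block changes the law of only one observation, so entries across the blocks cannot be estimated consistently. Their variance formula corresponds to $\rho_0\lesssim1/N_*$. In that case their assumptions $N\ge J$ and $N_*\gtrsim J_*\gg\log N$ already imply Conditions~\ref{c1} and \ref{c2} for every $g$. Thus $J_*\gg N_*^{1/2}\log N$ is replaced by $J_*\gg\log N$, and Example~2 shows that this is sharp.
\end{remark}

\begin{remark}
The first limit in Theorem~\ref{t1}(b) needs only that $\rho_0\log n$ stay below a small constant depending on $c$. The proof is unchanged if the first bound in \eqref{eq:B} is replaced by $B\le\log\log(1/\rho_0)$. This covers the sampling rate of Peng et al. (2025).
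\end{remark}

\begin{remark}
Several ingredients of the proofs are known. Comparing two entries of a row to eliminate its parameter goes back to Rasch; see Zwinderman (1995). Effective resistance was used for paired comparisons by Hendrickx et al. (2020) and Chen (2023). Theorem~\ref{t1}(a) uses moment-matching priors, as in Cai and Low (2011). Its exponential scale parallels results on average effects in logit panels (Chernozhukov et al., 2013; Davezies et al., 2021). Theorem~\ref{t2} uses the link between mixture and conditional likelihoods studied by Lindsay et al. (1991).
\end{remark}

\section{Discussions}\label{sec:disc}

For designs with well-linked columns, the results settle which linear forms can be estimated at the parametric scale with a normal limit, and with what variance. Two limitations remain. First, we have not characterized individual forms on designs that violate Condition~\ref{c1}. Its logarithm cannot be dropped from Theorem~\ref{t1}, as part (a) applied to the transposed matrix shows for dense column contrasts. It may be unnecessary for a single entry. Second, the contribution is theoretical. The counts $H(s)$ can be approximated in randomized polynomial time (Jerrum et al., 2004), but we have neither studied an implementation nor optimized $\gamma$.

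\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Andersen, E. B. (1970). Asymptotic properties of conditional maximum-likelihood estimators. \emph{J. R. Stat. Soc. B} 32, 283--301.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

Chen, Yanxi (2023). Ranking from pairwise comparisons in general graphs and graphs with locality. arXiv:2304.06821.

Chen, Yunxiao, Li, C., Ouyang, J. and Xu, G. (2023). Statistical inference for noisy incomplete binary matrix. \emph{J. Mach. Learn. Res.} 24. arXiv:2105.01769.

Chernozhukov, V., Fern\'andez-Val, I., Hahn, J. and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81, 535--580.

Davenport, M. A., Plan, Y., van den Berg, E. and Wootters, M. (2014). 1-bit matrix completion. \emph{Inf. Inference} 3, 189--223.

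Davezies, L., D'Haultf\oe uille, X. and Laage, L. (2021). Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879.

Haberman, S. J. (1977). Maximum likelihood estimates in exponential response models. \emph{Ann. Statist.} 5, 815--841.

Han, R., Luo, Y. and Xu, Y. (2026). Bradley--Terry model under general comparison graphs. arXiv:2610.06237.

Hendrickx, J., Olshevsky, A. and Saligrama, V. (2020). Minimax rate for learning from pairwise comparisons in the BTL model. \emph{Proc. ICML}.

Jerrum, M., Sinclair, A. and Vigoda, E. (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 671--697.

Lindsay, B., Clogg, C. C. and Grego, J. (1991). Semiparametric estimation in the Rasch model and related exponential response models, including a simple latent class model for item analysis. \emph{J. Amer. Statist. Assoc.} 86, 96--107.

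Peng, P., Qu, L., Wang, Q., Wang, S. and Yan, T. (2025). Maximum likelihood estimation in the sparse Rasch model. arXiv:2501.07770.

Rasch, G. (1960). \emph{Probabilistic Models for Some Intelligence and Attainment Tests}. Danish Institute for Educational Research.

Roy, J. and Mitra, S. K. (1957). Unbiased minimum variance estimation in a class of discrete distributions. \emph{Sankhy\=a} 18, 371--378.

Strasser, H. (2012). The covariance structure of cml-estimates in the Rasch model. \emph{Stat. Risk Model.} 29.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

Yang, Y. and Ma, C. (2024). Random pairing MLE for estimation of item parameters in Rasch model. arXiv:2406.13989.

Yang, Y. and Ma, C. (2026). Graph-monotone entrywise guarantees for MLE and Rank Centrality on general comparison graphs. arXiv:2610.09030.

Zwinderman, A. H. (1995). Pairwise parameter estimation in Rasch models. \emph{Appl. Psychol. Meas.} 19, 369--375.
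\par}

\section*{Appendix A: Proof of Theorems and Proposition}

We first fix notation and prove Proposition~\ref{prop}. We then state the lemmas and deduce the theorems. The lemmas are proved in Appendix B. Sums over entries, or over pairs of entries in a row, involve observed entries only. Constants $C$ are absolute, except that they may depend on $c$ where $M\in\Mc$ is assumed.

Put $\xi_{ij}=(Y_{ij}-p_{ij})/v_{ij}$, so that $Y_{ij}/p_{ij}=1+q_{ij}\xi_{ij}$ and $(1-Y_{ij})/q_{ij}=1-p_{ij}\xi_{ij}$. For $j\ne j'$, define
\begin{align*}
\chi_{ijj'}&=1-\frac{Y_{ij}(1-Y_{ij'})}{p_{ij}q_{ij'}}=-q_{ij}\xi_{ij}+p_{ij'}\xi_{ij'}+q_{ij}p_{ij'}\xi_{ij}\xi_{ij'},\\
\zeta_{ijj'}&=\chi_{ijj'}-\chi_{ij'j}=\xi_{ij'}-\xi_{ij}+(p_{ij'}-p_{ij})\xi_{ij}\xi_{ij'} .
\end{align*}
Exchanging the two entries shows that $E(\zeta_{ijj'}\mid S_i)=0$.

The matrix $L^\circ=\sum_id_i(1+d_i)^{-1}L_i$ is the Laplacian of a network on the columns, with an edge of conductance $\omega_{ijj'}=v_{ij}v_{ij'}/(1+d_i)$ for each pair of entries in a row. Let $\rho$ be the largest effective resistance in this network. Then $\rho\ge1/n$, $\rho\asymp\rho_0$ on $\Mc$, and
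\begin{equation}\label{eq:osc}
(\phi_j-\phi_{j'})^2\le\rho\,\phi^TL^\circ\phi\qquad(\phi\in\mathbb R^J).
\end{equation}
A \emph{flow} is an array with $f_{ijj'}=-f_{ij'j}$. Its divergence is $\sum_{i,\,j<j'}f_{ijj'}(e_j-e_{j'})$, and its energy is $\mathcal E(f)=\sum_{i,\,j<j'}f_{ijj'}^2/\omega_{ijj'}$.

For $\phi\in\mathbb R^J$, let $\bar\phi_i=v_i^T\phi/d_i$ and $f^\phi_{ijj'}=v_{ij}v_{ij'}(\phi_j-\phi_{j'})/d_i$. Row $i$ contributes $L_i\phi$ to the divergence of $f^\phi$ and $(1+1/d_i)\phi^TL_i\phi$ to its energy. Separating the linear and quadratic parts of $\zeta$ gives
\begin{equation}\label{eq:U}
\sum_{j<j'}f^\phi_{ijj'}\zeta_{ijj'}=-\sum_j(\phi_j-\bar\phi_i)(Y_{ij}-p_{ij})+\tilde U_i,\qquad E\tilde U_i^2\le\phi^TL_i\phi/d_i .
\end{equation}
The linear part has variance $\phi^TL_i\phi$, and $\tilde U_i$ is orthogonal to all affine functions of $Y_i$.

\begin{proof}[Proof of Proposition~\ref{prop}]
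The residual variance of $\phi^TY_i$ after linear regression on $S_i$ is $\phi^TL_i\phi$. Hence $I_i\preceq L_i$. Let $U$ be the left side of \eqref{eq:U}. Since $E(U\mid S_i)=0$,
\[
\phi^TL_i\phi=-E\big[U\phi^T\{Y_i-E(Y_i\mid S_i)\}\big]\le\{(1+1/d_i)\phi^TL_i\phi\}^{1/2}(\phi^TI_i\phi)^{1/2}.
\]
This gives the other inequality.
\end{proof}

For a function $T$ on $\mathbb Z^n$, let $u_xT(s)=T(s+e_x-e_o)-T(s)$. These operators commute, and $u_o=0$. For a set $A$ of observed entries, let $W_A=\prod_{(i,j)\in A}v_{ij}^{1/2}\xi_{ij}$. The $W_A$ form an orthonormal basis for functions of the data.

An \emph{expression} is a formal sum $X=\sum_AW_AX_A$, in which each $X_A$ is a polynomial in the $u_x$ with $x\ne o$. It defines the functional $X[T]=\sum_AE\{W_A\,(X_AT)(S)\}$. We write $X\equiv X'$ if the two functionals agree on every $T$. Let $\langle X\rangle$ be the random variable that equals $X[1_{\{s\}}]/P(S=s)$ when $S=s$. For a function $F$ of the data and a monomial $u^\alpha$ of degree $|\alpha|$, the definition and \eqref{eq:law} give
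\begin{equation}\label{eq:bracket}
\langle F\rangle=E(F\mid S),\qquad E|\langle Fu^\alpha\rangle|\le2^{|\alpha|}E|F|,\qquad \langle(1+u_x)^l\rangle=e^{-l\eta_x}r_{x,l}.
\end{equation}
We measure polynomials by the submultiplicative norm $|\sum_\alpha c_\alpha u^\alpha|=\sum_\alpha2^{-|\alpha|}|c_\alpha|$, and expressions by $\|X\|^2=\sum_A|X_A|^2$.

\begin{lemma}\label{l1}
For an observed entry, and for a pair of observed entries in a row,
\begin{align}
u_i-u_j&\equiv\xi_{ij}(1+p_{ij}u_i+q_{ij}u_j),\label{eq:id1}\\
u_j-u_{j'}&\equiv\chi_{ijj'}(1+u_j)-\chi_{ij'j}(1+u_{j'}).\label{eq:id2}
\end{align}
Each relation may be multiplied by any polynomial in $u$ and any function of the other entries.
\end{lemma}

In Lemmas~\ref{l2}--\ref{l4} we assume
\begin{equation}\label{eq:delta}
K\rho\le\delta,\qquad k_i\le\min(K,\delta d_i)\ \text{ for all }i,\qquad\delta\le\delta_0,
\end{equation}
and we put $\kappa=C_0\delta^{1/2}$. Here $C_0$ is a large absolute constant, and $\delta_0$ is a small one chosen after it. In particular, $\kappa\le e^{-3}$. An expression is \emph{admissible} if each of its monomials involves one or two variables, at most one of them a row variable, and has degree at most $k_x$ for each variable $u_x$ that it involves. Let $X^{(i)}$ be the part of $X$ that involves the row variable $u_i$. Let $d_X$ be the smallest $d_i$ with $X^{(i)}\ne0$, or $\infty$ if there is none. The next lemma is the main estimate.

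\begin{lemma}\label{l2}
(a) For $1\le l\le k_x$ and any event $\mathcal A$,
\[
E(|\langle u_x^l\rangle|1_{\mathcal A})\le\kappa^lP(\mathcal A)^{1/2}+\kappa^{k_x}.
\]
(b) Let $X$ be admissible, with $|A|\le b$ in all its terms. Suppose that $1\le b\le K$, and that $b=1$ if a row variable occurs. Then
\[
E|\langle X\rangle|\le C\{b(\rho+1/d_X)\}^{1/2}\|X\|+\sum_i\kappa^{k_i}\|X^{(i)}\| .
\]
\end{lemma}

Let $\ell_k(u)=\sum_{l=1}^k(-1)^{l-1}u^l/l$, $\Lambda_x=\ell_{k_x}(u_x)$ and $\Lambda_g=\sum_iw_i\Lambda_i+\sum_j\tilde w_j\Lambda_j$.

\begin{lemma}\label{l3}
For each node with $k_x\ge1$ there is an event $\mathcal B_x$ with $P(\mathcal B_x)\le e^{-3k_x}$, outside which $|\bar\eta_x-\eta_x|\le2\kappa^{1/2}$, and such that
\[
E\big(|\hat\eta_x-\eta_x-\langle\Lambda_x\rangle|\,1_{\mathcal B_x^c}\big)\le e^{-3k_x}.
\]
This holds if $c=\infty$ or $M\in\Mc$. If $c<\infty$, $M\in\Mc$ and $\delta\le\delta_1$, where $\delta_1\in(0,\delta_0]$ depends only on $c$, then also $E|\hat\theta_i-\theta_i-\langle\Lambda_i\rangle|\le Ce^{-3k_i}$ for every row.
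\end{lemma}

\begin{lemma}\label{l4}
Suppose that $k_i\ge1$ whenever $w_i\ne0$, and let $d_w=\min\{d_i:w_i\ne0\}$, with $d_w=\infty$ if $w=0$. For every flow $f$ with divergence $a$,
\[
\langle\Lambda_g\rangle=\sum_i\frac{w_i}{d_i}(S_i-ES_i)+E\Big(\sum_{i,\,j<j'}f_{ijj'}\zeta_{ijj'}\,\Big|\,S\Big)+\mathcal R,
\]
where $E|\mathcal R|\le C\big[\{\rho\,\mathcal E(f)\}^{1/2}+(\rho+1/d_w)^{1/2}\sigma(g)+\sum_i|w_i|e^{-3k_i}\big]$.
\end{lemma}

Testing \eqref{eq:dual} on single coordinates gives the crude bound
\begin{equation}\label{eq:l1}
\|w\|_1+\|\tilde w\|_1\le n^{3/2}\sigma(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}(a)]
Suppose that Condition~\ref{c2} fails. Along a subsequence, $\sum_i|w_i|e^{-\epsilon J_i}\gtrsim\sigma_0(g)$ for some $\epsilon>0$. Since $\sum_le^{-\epsilon l/2}<\infty$, there is a length $l=l_n\ge1$ with
\[
\sum_{i:J_i=l}|w_i|\gtrsim e^{\epsilon l/2}\sigma_0(g).
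\]
Let $t=e^{-\epsilon/4}$ and $c=2\log\{(1+t)/(1-t)\}$. Let $k\in\{l+1,l+2\}$ be odd, let $\Phi$ be uniform on $\{2\pi h/k:0\le h<k\}$, and put
\[
\vartheta=\log\frac{1+2t\cos\Phi+t^2}{1-2t\cos\Phi+t^2}=4\sum_{m\text{ odd}}\frac{t^m}m\cos m\Phi .
\]
Then $|\vartheta|\le c$. Also $E\cos m\Phi$ is one if $k$ divides $m$ and zero otherwise, so $E\vartheta\ge4t^k/k$.

The success probability at log-odds $\pm\vartheta$ is $1/2\pm t\cos\Phi/(1+t^2)$, and the odd moments of $\cos\Phi$ of order less than $k$ vanish. Hence $l$ conditionally independent responses have the same mixture law under $\vartheta$ and under $-\vartheta$.

Define two priors on $\Mc$ by $\theta_i=\pm\operatorname{sgn}(w_i)\vartheta_i$ for rows with $J_i=l$, where the $\vartheta_i$ are independent copies of $\vartheta$. All other parameters are zero. The data have the same law under both priors. The prior means of $g(M)$ are $\pm\Delta$, where
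\[
\Delta\gtrsim l^{-1}e^{\epsilon l/4}\sigma_0(g)\gtrsim l^{1/2}\sigma_0(g).
\]
By \eqref{eq:var}, the prior variances are at most $c^2\sum_{J_i=l}w_i^2\le c^2l\sigma_0^2(g)/4\lesssim\Delta^2$.

Suppose that $\tilde g$ and $s(M)$ exist for this $c$. Let $V_\pm$ have the law of $\{g(M)+s(M)G\}/\Delta$ under the two priors, where $G$ is an independent standard normal variable. These laws have means $\pm1$ and bounded second moments. Both are within Kolmogorov distance $o(1)$ of the common law of $\tilde g/\Delta$. Uniform integrability then forces $EV_+-EV_-\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(b)]
Fix a sequence $M\in\Mc$, and take $\gamma=\delta_1e^c/(1+e^c)^2$. Then \eqref{eq:delta} holds with $\delta=\delta_1$ for large $n$. By Condition~\ref{c2} and \eqref{eq:l1},
\begin{equation}\label{eq:bias}
\sum_i|w_i|e^{-3k_i}+\|\tilde w\|_1e^{-3K}=o\{\sigma(g)\}.
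\end{equation}
Let $\mathcal G$ be the event that $\mathcal B_j$ occurs for no column $j$. Then $P(\mathcal G)\ge1-n^{-2}$. Lemma~\ref{l3}, and Lemma~\ref{l2}(b) with $X=\Lambda_x$, give
\begin{equation}\label{eq:single}
E|\hat\theta_i-\theta_i|\le C(\rho+1/J_i)^{1/2},\qquad E(|\hat\beta_j-\beta_j|1_{\mathcal G})\le C\rho^{1/2}.
\end{equation}

We first remove the weights of the short rows. The function $\tau$ is a seminorm, and $\tau(m_{i1})\le C$. By \eqref{eq:B} and \eqref{eq:single}, replacing $g$ by $g'$ changes $\tau(g)$ by $o\{\tau(g)\}$ and the estimation error by $o_p\{\tau(g)\}$. It also preserves \eqref{eq:bias}. From now on $w$, $\tilde w$ and $a$ refer to $g'$.

Put $I^B=\sum_{\text{short}}I_i+\sum_{\text{long}}L_i$. Proposition~\ref{prop} gives $L^\circ\preceq I\preceq I^B\preceq(1+C/B)I$. Let $\phi$ solve $I^B\phi=a$ with $\phi_1=0$, and rescale the form so that
\begin{equation}\label{eq:norm}
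\sum_iw_i^2/d_i+\phi^TI^B\phi=1.
\end{equation}
Then $\tau(g)\to1$. By \eqref{eq:osc},
\begin{equation}\label{eq:small}
\max_{j,j'}|\phi_j-\phi_{j'}|\le\rho^{1/2},\qquad\max_i|w_i|/d_i\le CB^{-1/2}.
\end{equation}
Also, by \eqref{eq:B}, $B\le K$ for large $n$ and $e^{CB}\rho\to0$ for every fixed $C$. For a short row, put $U_i=-\phi^T\{Y_i-E(Y_i\mid S_i)\}$.

\begin{lemma}\label{l5}
There is a flow $f$, supported on the short rows, with divergence $\sum_{\mathrm{short}}I_i\phi$ and energy at most $e^{CB}$, such that
\[
E\Big|E\Big(\sum_{i\ \mathrm{short}}U_i-\sum_{i,\,j<j'}f_{ijj'}\zeta_{ijj'}\,\Big|\,S\Big)\Big|\le e^{CB}\rho^{1/2}.
\]
\end{lemma}

Extend this flow by $f^\phi$ on the long rows. The resulting flow has divergence $a$ and energy at most $e^{CB}$. Combining Lemmas~\ref{l3}--\ref{l5} with \eqref{eq:U} and \eqref{eq:bias} gives $g'(\hat M)-g'(M)=E(\Xi\mid S)+o_p(1)$, where
\begin{equation}\label{eq:Xi}
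\Xi=\sum_{i\text{ short}}U_i+\sum_{i\text{ long}}\sum_j\Big(\frac{w_i}{d_i}+\bar\phi_i-\phi_j\Big)(Y_{ij}-p_{ij}).
\end{equation}
Now $\Xi$ equals $-\phi^T\sum_iY_i$ plus a function of the row totals, so $E(\Xi\mid S)=\Xi$. Its variance is one by \eqref{eq:norm}. Its summands are independent, centered, and uniformly $o(1)$ by \eqref{eq:small}. Lindeberg's theorem gives the normal limit. The following lemma completes the proof.

\begin{lemma}\label{l6}
Under the normalization \eqref{eq:norm}, $\hat\tau(g)\to1$ in probability.
\end{lemma}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Use the notation of the preceding proof at $M^*$, with the normalization \eqref{eq:norm}. The bounds \eqref{eq:B} persist if $B$ is decreased, so we may let $B\to\infty$ as slowly as needed. We construct two mixtures $P_0$ and $P_1$, each with independent rows.

Under $P_0$, the columns and long rows have their values at $M^*$. For a short row, $\theta_i$ is uniform on the points $t_h=\theta_i^*+h/B^3$, $0\le h\le J_i$. Under $P_1$, we take $\beta=\beta^*+\phi$, and $\theta_i=\theta_i^*+\bar\phi_i+w_i/d_i$ for long rows. For a short row we keep the points $t_h$, and choose their weights so that $S_i$ has the same law as under $P_0$.

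Such weights exist. The square matrix with entries $P_{t_h,\beta}(S_i=s)$ is the Vandermonde matrix $(e^{st_h})$ multiplied on both sides by positive diagonal matrices. Its inverse is therefore bounded in terms of $B$ and $c$ only. The required weights sum to one, and by \eqref{eq:small} they differ from uniform weights by at most $C(B,c)\rho^{1/2}$. They are positive if $B$ grows slowly enough.

Both priors are supported in $\mathcal U$ for large $n$. By \eqref{eq:norm} and \eqref{eq:B}, $g(M)-g(M^*)$ is $o(1)$ under the first prior and $1+o(1)$ under the second, uniformly on their supports.

A long row contributes $\{1/2+o(1)\}(w_i^2/d_i+\phi^TL_i\phi)$ to $\mathrm{KL}(P_1\|P_0)$. A short row contributes only through the conditional law of $Y_i$ given $S_i$, which is tilted by $e^{-\phi^TY_i}$. This conditional divergence is at most $\tfrac12\exp(2B\rho^{1/2})\var(\phi^TY_i\mid S_i)$. The law of $S_i$ under $P_0$ is at most $e^{1/B}$ times its law under $M^*$. Summing over rows gives
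\[
\mathrm{KL}(P_1\|P_0)\le1/2+o(1).
\]

Suppose that $\sup_{\mathcal U}s(M)\le s<1$ along a subsequence. Apply the inequality $\mathrm{KL}(P_1\|P_0)\ge E_1V-\log E_0e^V$, where $V$ is $\tilde g-g(M^*)$ projected onto $[-T,T]$. Letting $n\to\infty$ and then $T\to\infty$ gives $\liminf\mathrm{KL}(P_1\|P_0)\ge1-s^2/2>1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $R=\max_{i,j}\sigma^2(m_{ij})$. By \eqref{eq:var}, $1/d_i\le R$. The triangle inequality for $\sigma$ then gives $\rho\le4R(1+R)$. Thus \eqref{eq:delta} holds with $\delta\to0$.

Normalize $\sigma(g)=1$ and put $\phi=L^+a$. The flow $f^\phi$ has divergence $a$ and energy at most $1+R$. With probability at least $1-n^{-2}$, no $\mathcal B_x$ occurs. Lemmas~\ref{l3} and \ref{l4}, with \eqref{eq:U} and \eqref{eq:l1}, give $g(\hat M)-g(M)=\Xi+o_p(1)$, where $\Xi$ is \eqref{eq:Xi} with every row treated as long. It has variance one, and its summands are bounded by $R^{1/2}+\rho^{1/2}$. Lindeberg's theorem applies.

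Finally, $\|\bar\eta-\eta\|_\infty\to0$ in probability by Lemma~\ref{l3}. Since $\log v_{ij}$ is a 1-Lipschitz function of $m_{ij}$, \eqref{eq:dual} shows that the plug-in value of $\sigma(g)$ tends to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that the sums tend to zero. Then $Je^{-\epsilon N^*}\to0$ for all $\epsilon>0$. Since $N\le JN^*$, we get $\log n=o(N^*)$, and Condition~\ref{c1} holds. Condition~\ref{c2} follows from
\[
\sum_i|w_i|e^{-\epsilon J_i}\le\sigma_0(g)\Big(\sum_iJ_ie^{-2\epsilon J_i}\Big)^{1/2}.
\]
Conversely, choose an observed entry $(i,j_i)$ in each row, and let $g=\sum_ie^{-\epsilon J_i}m_{ij_i}$. By \eqref{eq:dual}, $\sigma_0^2(g)\le4\sum_ie^{-2\epsilon J_i}$. Theorem~\ref{t1}(a) therefore forces $\sum_ie^{-2\epsilon J_i}\to0$. Transposing the matrix gives the statement for columns.
\end{proof}

\section*{Appendix B: Proofs of Supporting Lemmas}

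We begin with a bound that is used twice. Put $\nu_D=1$ if $D$ is a single entry, and $\nu_D=1+d_i$ if $D$ is a pair of entries in row $i$. Let $f$ be a flow, and let $Q_{ijj'}$ be polynomials with $|Q_{ijj'}|\le3$. Then
\begin{equation}\label{eq:flow}
X=\sum_{i,\,j\ne j'}f_{ijj'}\chi_{ijj'}Q_{ijj'}\qquad\text{satisfies}\qquad\sum_D\nu_D|X_D|^2\le C\mathcal E(f).
\end{equation}
Only these two kinds of set occur in $X$. For $D=\{(i,j)\}$, the Cauchy--Schwarz inequality and $\sum_{j'}\omega_{ijj'}\le v_{ij}$ give
\[
|X_D|^2\le\frac C{v_{ij}}\Big(\sum_{j'}|f_{ijj'}|\Big)^2\le C\sum_{j'}\frac{f_{ijj'}^2}{\omega_{ijj'}} .
\]
For a pair, $\nu_D|X_D|^2\le C(1+d_i)f_{ijj'}^2/(v_{ij}v_{ij'})=Cf_{ijj'}^2/\omega_{ijj'}$. Summing proves \eqref{eq:flow}.

\begin{proof}[Proof of Lemma~\ref{l1}]
Condition on the other entries, and let $S^-$ be their contribution to $S$. Entry $(i,j)$ contributes $e_i$ if $Y_{ij}=1$ and $e_j$ otherwise. Hence
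\[
\frac{1-Y_{ij}}{q_{ij}}(1+u_i)\equiv\frac{Y_{ij}}{p_{ij}}(1+u_j),
\]
because on both sides the conditional expectation is $T(S^-+e_i+e_j-e_o)$. Rearranging gives \eqref{eq:id1}. Likewise, $(1-\chi_{ijj'})(1+u_j)\equiv(1-\chi_{ij'j})(1+u_{j'})$, since both sides give $T(S^-+e_i+e_j+e_{j'}-e_o)$. This is \eqref{eq:id2}. The last assertion holds because the argument is conditional on the other entries and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
We replace factors $u_x$ one at a time, each time using new entries.

\emph{Replacing a column variable.} Let $|A|\le3K$. From the network of $L^\circ$, delete every pair that contains an entry of $A$. Also delete all pairs in each row $i$ that contains more than $d_i$ entries of $A$. The pairs through one entry have total conductance at most $1/4$, and those in row $i$ have total conductance at most $d_i/2$. The deleted conductance is therefore at most $|A|$.

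By \eqref{eq:osc}, the remaining Laplacian dominates $(1-3K\rho)L^\circ\succeq L^\circ/2$. So for each column $x$, the remaining network carries a flow $f$ with divergence $e_x-e_o$ and energy at most $2\rho$. Put
\[
\Gamma^{A,x}=\sum_{i,\,j\ne j'}f_{ijj'}\chi_{ijj'}(1+u_j),
\]
with $\Gamma^{A,o}=0$. Since $u_x=\sum_{i,\,j<j'}f_{ijj'}(u_j-u_{j'})$, \eqref{eq:id2} and \eqref{eq:flow} give, for every polynomial $Q$,
\begin{equation}\label{eq:step}
W_Au_xQ\equiv W_A\Gamma^{A,x}Q,\qquad\sum_D\nu_D|\Gamma^{A,x}_D|^2\le C\rho .
\end{equation}

\emph{Replacing a row variable.} Let $|A|\le2k_i$. The entries of row $i$ outside $A$ have $d_i':=\sum v_{ij}\ge d_i-k_i/2\ge d_i/2$. Summing over those entries, put
\[
\Gamma^{A,i}=\sum_j\frac{v_{ij}}{d_i'}\big\{\xi_{ij}(1+p_{ij}u_i+q_{ij}u_j)+\Gamma^{A,j}\big\}.
\]
By \eqref{eq:id1} and convexity, \eqref{eq:step} holds for $x=i$, with the bound $C(\rho+1/d_i)$. In both cases $\Gamma^{A,x}$ has degree at most one in $u$. All its sets $D$ are disjoint from $A$, so $W_AW_D=W_{A\cup D}$.

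\emph{The procedure.} Start from $X$ as in (b), and perform rounds $t=1,\dots,K$. Round $t$ has three steps.
\begin{enumerate}
\item For each row with $k_i<t$, move to a remainder $R_i$ all terms whose monomial is a power of $u_i$ alone.
\item In each remaining term $W_Au^\alpha$, replace one factor $u_x$ by $\Gamma^{A,x}$. Choose $x=x(\alpha)$ to be a column of smallest positive exponent, with ties broken in a fixed order. Choose the row variable only if there is no column variable.
\item Move all terms free of $u$ to $G_t$.
\end{enumerate}
Call what is left at the end $R$. The procedure is linear, and
\[
X\equiv\sum_tG_t+\sum_iR_i+R .
\]

After round $t$ we have $|A|\le b+2t\le3K$. A row variable $u_i$ is replaced only when $b=1$ and $t\le k_i$, and at that moment $|A|\le2k_i$. Thus all replacements are defined.

Degrees never increase, and they fall by at most one in each round. The variable $u_i$ is created only by replacing $u_i$, so $R_i$ descends from $X^{(i)}$ alone. By induction, every monomial involves at most three variables, and if it involves three, then one of them is a column variable with exponent one. Indeed, removing the chosen factor always leaves at most two variables. Since $n\le e^K$, at most $n^3(K+1)^3\le C^K$ different monomials occur.

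\emph{Contraction.} Let $\tilde X=\sum_{A,\alpha}c_{A,\alpha}W_Au^\alpha$ be the input of step 2 in round $t$, and let $X'$ be its output. Then
\[
|X'_{A'}|\le2\sum_{D\subset A'}\sum_\alpha2^{-|\alpha|}|c_{A'\setminus D,\alpha}|\,\big|\Gamma_D^{A'\setminus D,\,x(\alpha)}\big| .
\]
A pair $D$ in row $i$ contributes only if the number $m_i$ of entries of $A'$ in that row is at most $d_i+2$. Over the contributing sets, therefore,
\[
\sum_D\nu_D^{-1}\le|A'|+\sum_{i:m_i\le d_i+2}\frac{m_i(m_i-1)}{2(1+d_i)}\le\frac32|A'| .
\]
Apply the Cauchy--Schwarz inequality over $D$ with weights $\nu_D$, and sum over $A'$. Then, for fixed $A=A'\setminus D$, apply Minkowski's inequality over $\alpha$. This gives
\[
\|X'\|^2\le6(b+2t)\sum_A\sum_D\nu_D\Big(\sum_\alpha2^{-|\alpha|}|c_{A,\alpha}|\,|\Gamma_D^{A,x(\alpha)}|\Big)^2\le C(b+2t)\mu_t\|\tilde X\|^2,
\]
where $\mu_t=\rho+\max\{1/d_i:X^{(i)}\ne0,\ k_i\ge t\}$ and an empty maximum is zero. By \eqref{eq:delta}, $(b+2t)\mu_t\le6\delta$. Steps 1 and 3 do not increase the norm. So each round multiplies the norm by at most $s=C\delta^{1/2}\le1/2$. The first round also multiplies it by at most $C\{b(\rho+1/d_X)\}^{1/2}$.

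\emph{Conclusion.} By orthonormality,
\[
(EG_t^2)^{1/2}=\|G_t\|\le\min\big[s,\ C\{b(\rho+1/d_X)\}^{1/2}\big]\,s^{t-1}\|X\| .
\]
By \eqref{eq:bracket}, an expression $X'$ with at most $m$ different monomials, each of degree at most $k$, satisfies $E|\langle X'\rangle|\le m4^k\|X'\|$. The terms of $R_i$ have passed through at least $k_i$ rounds, and their monomials are among $u_i,\dots,u_i^{k_i}$. Hence
\[
E|\langle R_i\rangle|\le2k_i(4s)^{k_i}\|X^{(i)}\|,\qquad E|\langle R\rangle|\le(Cs)^K\|X\| .
\]
For small $\delta_0$ we have $(Cs)^K\le1/n\le\rho^{1/2}$, which proves (b). For (a), take $X=u_x^l$. Then $\|X\|\le1$ and $G_t=0$ for $t<l$. Thus $E(\sum_tG_t\mid S)$ has $L^2$ norm at most $2s^l\le\kappa^l$. The remainders have total $L^1$ norm at most $\kappa^{k_x}$ if $C_0$ is large enough. The Cauchy--Schwarz inequality gives (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
The claims are trivial for $x=o$, and the last claim is trivial when $k_i=0$. Let $x\ne o$ and $k=k_x\ge1$. We have
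\[
\ell_k(y-1)=\sum_{l=1}^k\frac{(-1)^{l-1}}l\binom kl(y^l-1),
\]
since both sides vanish at $y=1$ and have derivative $\{1-(1-y)^k\}/y$. By \eqref{eq:bracket}, $F_x(\eta_x)=\eta_x+\langle\Lambda_x\rangle$. Also $F_x'(t)=\Pi_x(e^{-t})$. For complex $y$ with $|y-1|\le r$,
\[
|\Pi_x(ye^{-\eta_x})|=\big|\langle(1-y-yu_x)^k\rangle\big|\le\Psi(r):=\sum_{l=0}^k\binom klr^{k-l}(1+r)^l|\langle u_x^l\rangle| .
\]
Lemma~\ref{l2}(a) gives $E\Psi(r)\le2(r+2\kappa)^k$ for $r\le1$. For every $r$ and every event $\mathcal A$, it also gives
\begin{equation}\label{eq:Psi}
E\{\Psi(r)1_{\mathcal A}\}\le(1+2r)^k\{P(\mathcal A)^{1/2}+\kappa^k\}.
\end{equation}

Put $\lambda_l'=\lambda_le^{-\eta_x}$. Jensen's formula on the circle $|y-1|=\kappa$ shows that
\[
\prod_{l=1}^k\max(|1-\lambda_l'|,\kappa|\lambda_l'|)\le\Psi(\kappa).
\]
Each factor is at least $\kappa/2$. Let $\mathcal B_x$ be the event that $|1-\lambda_l'|>\kappa^{1/2}$ for at least $k/2$ indices. On this event $\Psi(\kappa)\ge(\kappa/2)^{k/2}\kappa^{k/4}$, so Markov's inequality gives $P(\mathcal B_x)\le(9\kappa^{1/4})^k$.

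Outside $\mathcal B_x$ we have $|e^{\bar\eta_x-\eta_x}-1|\le\kappa^{1/2}$, because the projection can only move the pilot toward $\eta_x$. Then $|\bar\eta_x-\eta_x|\le2\kappa^{1/2}\le1/2$, and $|e^{\eta_x-t}-1|\le2\kappa^{1/2}$ for $t$ between $\bar\eta_x$ and $\eta_x$. Integrating $F_x'$ gives
\[
E\{|F_x(\bar\eta_x)-F_x(\eta_x)|1_{\mathcal B_x^c}\}\le\tfrac12E\Psi(2\kappa^{1/2})\le(4\kappa^{1/2})^k .
\]
This proves the first claims when $\delta_0$ is small. For a row with $c<\infty$, we always have $|F_x(\bar\eta_x)-F_x(\eta_x)|\le2c\Psi(e^{2c})$. By \eqref{eq:Psi}, the contribution of $\mathcal B_x$ is at most $4c\{3(1+2e^{2c})\kappa^{1/8}\}^k$. This is at most $Ce^{-3k}$ when $\delta_1$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l4}]
Write $\ell_k(u)-\ell_k(u')=(u-u')D_k(u,u')$. The polynomial $D_k$ is symmetric, has constant term one and degree $k-1$, and satisfies $|D_k|\le2$. We split
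\[
\Lambda_g=\sum_ja_j\Lambda_j+\sum_{i,j}\frac{w_iv_{ij}}{d_i}\{\ell_{k_i}(u_i)-\ell_{k_i}(u_j)\}-\sum_{i,j}\frac{w_iv_{ij}}{d_i}\{\ell_K(u_j)-\ell_{k_i}(u_j)\}.
\]
The first sum equals $\sum_{i,\,j<j'}f_{ijj'}(\Lambda_j-\Lambda_{j'})$. By \eqref{eq:id2}, it is equivalent to
\[
\sum_{i,\,j<j'}f_{ijj'}\zeta_{ijj'}+X_1,\qquad X_1=\sum_{i,\,j\ne j'}f_{ijj'}\chi_{ijj'}\{(1+u_j)D_K(u_j,u_{j'})-1\}.
\]
The expression $X_1$ is admissible with $b=2$ and has no row variable. By \eqref{eq:flow}, $\|X_1\|^2\le C\mathcal E(f)$.

By \eqref{eq:id1}, the second sum is equivalent to $\sum_iw_i(S_i-ES_i)/d_i+X_2$, where
\[
X_2=\sum_{i,j}\frac{w_iv_{ij}}{d_i}\xi_{ij}\{(1+p_{ij}u_i+q_{ij}u_j)D_{k_i}(u_i,u_j)-1\}.
\]
This expression is admissible with $b=1$, and $\|X_2\|^2\le C\sum_iw_i^2/d_i\le C\sigma^2(g)$. Also $\|X_2^{(i)}\|\le C|w_i|$, since $d_i\ge1$ when $k_i\ge1$.

Apply Lemma~\ref{l2}(b) to $X_1$ and $X_2$. By Lemma~\ref{l2}(a), the third sum contributes at most $C\sum_i|w_i|\kappa^{k_i}$ in $L^1$. Adding the three bounds proves the lemma.
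\end{proof}

\begin{proof}[Proof of Lemma~\ref{l5}]
Fix a short row, and let $o_i$ be the range of $\phi$ over its observed columns. Then $|U_i|\le Bo_i$ and $o_i^2\le C\phi^TL_i\phi$, so $\sum_io_i^2\le C$.

The signed measure $U_i(y)P(Y_i=y)$ has mass zero on each set of patterns with a given total. Each such set is connected under exchanges of two entries. Using a spanning tree, we write the measure as a combination of differences $\delta_y-\delta_{y'}$, where $y$ and $y'$ differ by one exchange and the coefficients are at most $Bo_i$ in absolute value. If the exchange is in columns $j$ and $j'$, the density of $\delta_y-\delta_{y'}$ is $\pm\zeta_{ijj'}1_{\mathcal A}/P(\mathcal A)$. Here $\mathcal A$ is the event that the other entries of the row agree with $y$, and $P(\mathcal A)\ge e^{-CB}$. Thus
\[
U_i=\sum_{j<j'}\psi_{ijj'}\zeta_{ijj'},\qquad|\psi_{ijj'}|\le e^{CB}o_i,
\]
where $\psi_{ijj'}$ depends only on the entries of row $i$ outside columns $j$ and $j'$.

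Put $f_{ijj'}=E\psi_{ijj'}$ for $j<j'$. The energy bound follows at once. We have $E(\psi_{ijj'}\zeta_{ijj'}Y_i)=f_{ijj'}(e_{j'}-e_j)$ and $E(U_iY_i)=-I_i\phi$. Hence row $i$ contributes $I_i\phi$ to the divergence.

By \eqref{eq:id2}, $\sum_{\text{short}}U_i-\sum f_{ijj'}\zeta_{ijj'}$ is equivalent to
\[
X=\sum_{i\text{ short}}\ \sum_{j<j'}(\psi_{ijj'}-f_{ijj'})\{(1-\chi_{ijj'})u_j-(1-\chi_{ij'j})u_{j'}\}.
\]
By independence, each random coefficient here has mean zero. So row $i$ contributes only terms $W_A$ in which $A$ is a nonempty subset of that row, and different rows contribute different sets. Therefore $\|X\|^2\le e^{CB}\sum_io_i^2$. Lemma~\ref{l2}(b) with $b=B$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l6}]
For $h=(t,\psi)$, with $t$ indexed by the long rows and $\psi\in\mathbb R^J$, define
\[
\mathcal D(h)=\sum_{i\text{ long}}\sum_jv_{ij}(t_i-\psi_j)^2+\sum_{i\text{ short}}\psi^TI_i\psi\ \ge\ \psi^TI^B\psi .
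\]
Let $\tilde{\mathcal D}$ be this form with the estimates $\hat v_{ij}$ in the long rows, and let $\hat{\mathcal D}$ use the estimated covariances in the short rows as well. Writing $g'(h)=w^Tt+\tilde w^T\psi$, we have $\hat\tau^2(g)=\sup_h\{2g'(h)-\hat{\mathcal D}(h)\}$. Because of the projection onto $[-c,c]$, the ratios $\hat v_{ij}/v_{ij}$ lie in $[1/C,C]$.

We first treat the short rows. The column pilots do not depend on the row orders. Lemma~\ref{l3}, with all $k_i=0$ and $\delta=K\rho$, therefore gives $\|\bar\beta-\beta\|_\infty\le C(K\rho)^{1/4}$ with probability tending to one. The conditional probabilities in a short row at $\bar\beta$ and at $\beta$ differ by a factor of at most $\exp(2B\|\bar\beta-\beta\|_\infty)=1+o_p(1)$. The same then holds for every conditional variance.

We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4). If $Z_i$ are independent centered symmetric $J\times J$ matrices with $\|Z_i\|_{\rm op}\le r$ and $\|\sum_iEZ_i^2\|_{\rm op}\le s$, then
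\[
P\Big(\Big\|\sum_iZ_i\Big\|_{\rm op}\ge\epsilon\Big)\le2J\exp\{-\epsilon^2/(2s+2r\epsilon/3)\}.
\]
Multiply $\cov(Y_i\mid S_i)$, for each short row, on both sides by the square root of $(I^B)^+$. By \eqref{eq:osc}, the resulting positive semidefinite matrices have norm at most $B^2\rho$, and the sum of their means has norm at most one. After centering, the inequality applies with $r=s=B^2\rho=o(1/\log n)$. We conclude that $\hat{\mathcal D}=\{1+o_p(1)\}\tilde{\mathcal D}$ uniformly in $h$.

For the long rows, let $h_0=(t^0,\phi)$ with $t^0_i=\bar\phi_i+w_i/d_i$. Then $\mathcal D(h_0)=1$ and $g'(h)=\mathcal D(h_0,h)$, where the same letter denotes the associated bilinear form. Put
\[
\Delta^2=\sum_{i\text{ long}}\sum_jv_{ij}(\hat v_{ij}/v_{ij}-1)^2(t^0_i-\phi_j)^2 .
\]
Since $(\hat v_{ij}/v_{ij}-1)^2\le C|\hat m_{ij}-m_{ij}|$, \eqref{eq:single} gives $E(\Delta^21_{\mathcal G})\le C(\rho+1/B)^{1/2}\to0$. By the Cauchy--Schwarz inequality, $|(\mathcal D-\tilde{\mathcal D})(h_0,h)|\le\Delta\,\mathcal D(h)^{1/2}$. Finally,
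\[
2g'(h_0+h)-\tilde{\mathcal D}(h_0+h)=2-\tilde{\mathcal D}(h_0)+2(\mathcal D-\tilde{\mathcal D})(h_0,h)-\tilde{\mathcal D}(h).
\]
As $\tilde{\mathcal D}\ge\mathcal D/C$, the supremum over $h$ differs from one by at most $\Delta+C\Delta^2=o_p(1)$. This proves the lemma.
\end{proof}

\end{document}
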